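\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\normQ}[1]{\lVert #1\rVert_Q}

\title{A Short Proof of $\ell_0$-Isoperimetry for Convex Bodies\\
via Triangular Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body lying between translates of $rQ$ and $RQ$,
where $Q$ is an unconditional convex body. Fernandez recently proved that the
$\ell_0$ boundary of a Borel set $S\subset K$ of relative volume $0<s\le1/2$
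satisfies
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}
 \ge\frac{cr}{nR}\min\left\{1,\frac{\log(e/s)}{n}\right\}.
\]
We give a short, self-contained proof, with $c=10^{-3}$.

The original argument moves mass through a sequence of shells to the core of
$K$ and then applies Brenier transport. We use one Knothe coupling, between $S$
and a shrunken copy of $K$, and find where each transport ray leaves $S$ by
bisection. A single union bound then covers all values of $s$ and all distances
from $\partial K$. The proof uses no optimal transport theory, and every
derivative in it is that of a monotone function of one variable.
\end{abstract}

\section{Introduction}

Coordinate hit-and-run (CHAR) is the Gibbs sampler for the uniform measure on a
convex body $K\subset\R^n$. In one step it picks a random axis-parallel line
through the current point and jumps to a uniform point of the chord that $K$
cuts from this line. The walk can therefore leave a set $S\subset K$ only by
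landing in
\[
 \partial_0^KS=\{z\in K\setminus S:
 \text{$z$ differs from some point of $S$ in exactly one coordinate}\},
\]
the \emph{$\ell_0$ boundary} of $S$. Lower bounds on the volume of this set lead
to upper bounds on the mixing time.

Such bounds depend on how well $K$ is rounded relative to the axes. Let $Q$ be a
convex body that is \emph{unconditional}, that is, symmetric in every coordinate
hyperplane. The standing hypothesis is that
\begin{equation}\label{eq:regularity}
 x_0+rQ\subset K\subset y_0+RQ
\end{equation}
for some $x_0,y_0\in\R^n$ and $r,R>0$. The basic examples of $Q$ are the
$\ell_p$ balls.

\subsection{Earlier work on \texorpdfstring{$\ell_0$}{l0} isoperimetry and the
mixing of CHAR}

Laddha and Vempala~\cite{LV} and Narayanan and Srivastava~\cite{NS} showed that
CHAR mixes in polynomial time from a warm start. The first of these papers
proves an $\ell_0$ isoperimetric inequality for the cube and transfers it to $K$
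by tiling. A layer near $\partial K$ has to be discarded, so the result says
nothing about very small sets.

Narayanan, Rajaraman, and Srivastava~\cite{NRS} reached sets of every size, and
hence cold starts, by using Whitney cubes, whose side is proportional to their
distance from $\partial K$. When $Q$ is the cube, their isoperimetric constant
has order $(r/R)n^{-7/2}$. The sharp inequality for the cube, due to
Fernandez~\cite{Fcube}, improves this to $(r/R)n^{-3}$.

In~\cite{F}, Fernandez obtained the order $(r/R)n^{-2}$ for every unconditional
$Q$, with a further gain for small sets. His proof is a continuous form of the
canonical-path method~\cite{JS}, and it has two stages. First, radial maps
between dyadic shells, a recurrence for the mass in each shell, and a Jacobian
estimate reduce the problem to sets in the core of $K$. Second, a Brenier map in
the core is broken into coordinate moves. Showing that these moves do not
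compress volume uses Aleksandrov Hessians, the Monge--Amp\`ere equation,
eigenvalue interlacing, and McCann's change of variables formula.

Two other works are related. Kook and Vempala~\cite{KV} prove by duality that
CHAR has spectral gap $\Omega(n^{-3}C_{\mathrm{PI}}^{-1})$ when $K$ contains a
Euclidean unit ball, where $C_{\mathrm{PI}}$ is the Poincar\'e constant of $K$.
Ascolani, Lavenant, and Zanella~\cite{ALZ} use Knothe--Rosenblatt maps to prove
entropy contraction of the Gibbs sampler for smooth, strongly log-concave
targets.

\subsection{The \texorpdfstring{$\ell_0$}{l0} isoperimetric inequality}

We reprove the main theorem of~\cite{F} in full. The coefficients $\xi_0$ and
$\psi_0$ are recalled in Definition~\ref{def:coefficients}.

\begin{theorem}[{Fernandez~\cite[Theorem 1.1]{F}}]\label{thm:main}
Let $n\ge2$, and let $K,Q\subset\R^n$ be convex bodies
satisfying~\eqref{eq:regularity}, with $Q$ unconditional. If $S\subset K$ is
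Borel and $s=\vol(S)/\vol(K)$ lies in $(0,1/2]$, then
\begin{equation}\label{eq:main}
 \frac{\vol(\partial_0^KS)}{\vol(S)}
 \ge\frac{cr}{nR}\min\left\{1,\frac{\log(e/s)}{n}\right\},
 \qquad c=10^{-3}.
\end{equation}
In particular, $cr/(n^2R)\le\xi_0(K)\le\psi_0(K)$.
\end{theorem}

\subsection{Proof idea: Aiming deep and bisecting}

Join the points $x$ of $S$ to the points $y$ of a target set by segments, which
we call \emph{rays}. A short piece of a ray can be replaced by a \emph{sweep} of
$n$ moves that update the coordinates one by one. If the sweep starts in $S$,
ends outside $S$, and stays in $K$, then it visits $\partial_0^KS$. We need to
limit how much mass can be sent through any one part of this boundary.

We pair $x$ with $y$ by the Knothe coupling. All the maps that arise during a
sweep are then triangular. Their Jacobians are products of diagonal entries, and
the AM--GM inequality bounds these from below.

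The remaining difficulty is that sweeps near $\partial K$ must be short. Take
$r=1$ and $x_0=0$, and say that the points of $(1-d)\partial K$ have depth $d$.
At depth $d$ a sweep can safely cover a time interval of length about $d/R$. We
choose the target $(1-\tau)K$, with $\tau$ comparable to the minimum
in~\eqref{eq:main}. Depth is concave, so at time $t$ every ray has depth at least
$t\tau$. Depth $d$ can therefore occur only before time $d/\tau$, and about
\[
 \frac{d/\tau}{d/R}=\frac R\tau
\]
sweeps suffice at that depth. This number does not depend on $d$, and different
dyadic depths use essentially disjoint parts of $\partial_0^KS$. This gives the
ratio $\tau/(nR)$.

Several ingredients come from earlier work. Sweeps along transport rays,
charging the first exit, homothetic depth, and stopping at a time of order
$1/\log(1/s)$ are from~\cite{F}. Applying AM--GM to a triangular map is Knothe's
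proof of the Brunn--Minkowski inequality~\cite{Knothe}, and the compatibility of
triangular maps with coordinate updates is exploited in~\cite{ALZ}. Steps
proportional to depth are in the spirit of~\cite{NRS}. What we add is the use of
the Knothe coupling for the sweeps, and the deep target with the count above.
The first removes the analysis of the Brenier map. The second removes the shell
stage and the division into cases.

Section~\ref{sec:prelim} fixes notation and proves the classical facts that we
need. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:remarks} records two by-products.

\section{Notation and preliminaries}\label{sec:prelim}

The theorem is unaffected by translating and dilating $K$, or by replacing
$(Q,r,R)$ with $(rQ,1,R/r)$. Until the end of Section~\ref{sec:lower} we
therefore assume that
\[
 \vol(K)=1,\qquad Q\subset K\subset y_0+RQ.
\]
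Then $R\ge1$. If $\normQ{\cdot}$ is the norm with unit ball $Q$, we have
$\normQ{y-x}\le2R$ for all $x,y\in K$. A diagonal matrix with entries in
$[-1,1]$ is a convex combination of diagonal sign matrices, and these preserve
$\normQ{\cdot}$. Hence
\begin{equation}\label{eq:diagonal}
 \normQ{\Lambda(y-x)}\le2Rh
 \quad\text{if $x,y\in K$ and $\Lambda$ is diagonal with entries in $[-h,h]$.}
\end{equation}
We write $P_j$ for the projection onto the first $j$ coordinates, so that
$P_0=0$ and $P_n=I$.

\subsection{Coefficients and homothetic depth}

For Borel $S$, the set $\partial_0^KS$ is a projection of a Borel set and so is
Lebesgue measurable.

\begin{definition}\label{def:coefficients}
Two sets are \emph{axis-disjoint} if each point of one differs from each point
of the other in at least two coordinates. Put
\[
 \xi_0(K)=\inf_S\frac{\vol(\partial_0^KS)}{\vol(S)},\qquad
 \psi_0(K)=\inf_{A,A'}\frac{\vol(K\setminus(A\cup A'))}
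                           {\min\{\vol(A),\vol(A')\}}.
\]
Here $S$ ranges over Borel subsets of $K$ with $0<\vol(S)\le1/2$, and $A,A'$
range over axis-disjoint Borel subsets of $K$ of positive volume.
\end{definition}

Let $\rho(x)=\inf\{\lambda>0:x\in\lambda K\}$. The \emph{depth} of $x\in\R^n$ is
$\eta(x)=1-\rho(x)$. The function $\rho$ is sublinear, and
$\rho\le\normQ{\cdot}$ because $Q\subset K$. Thus $\eta$ is concave and
$1$-Lipschitz for $\normQ{\cdot}$. Also $\{\eta>0\}=\inter K$, and
$\{\eta\ge\tau\}=(1-\tau)K$ for $0\le\tau<1$.

\subsection{Triangular transport}

Regard $\Omega=(0,1)^n$, with Lebesgue measure, as a probability space. Call a
Borel map $Z:\Omega\to\R^n$ \emph{triangular} if each component $Z_j(u)$ depends
only on $u_1,\dots,u_j$ and is nondecreasing in $u_j$. The derivatives
$\partial_jZ_j$ then exist almost everywhere, and we set
$J_Z=\prod_{j=1}^n\partial_jZ_j$. The next lemma is
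classical~\cite{Knothe,Rosenblatt,BKM}. We include its proof.

\begin{lemma}[Knothe--Rosenblatt maps]\label{lem:knothe}\leavevmode
\begin{enumerate}
\item[(a)] If $Z$ is triangular and $g\ge0$ is Borel, then
$\int_\Omega g(Z)J_Z\le\int_{\R^n}g$.
\item[(b)] For every bounded Borel set $A\subset\R^n$ of positive volume, there
is a triangular map $X$ that is uniformly distributed on $A$ and has
$J_X=\vol(A)$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n=1$. The integral of the derivative of a nondecreasing function is at
most its increment, so $\int_{Z^{-1}(E)}Z'\le\vol(E)$ for every interval $E$.
This extends to open sets, then to Borel sets by outer regularity, and (a)
follows. For general $n$, apply the one-dimensional case in the variables
$u_n,u_{n-1},\dots,u_1$, in this order.

(b) Let $p_j(\,\cdot\mid x_{<j})$ be a Borel version of the conditional density
of the $j$th coordinate of a uniform point of $A$, given the earlier
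coordinates. Let $G_j(\,\cdot\mid x_{<j})$ be its distribution function. Define
$X_j(u)$ recursively as the least solution of
\[
 G_j(X_j\mid X_{<j})=u_j.
\]
Then $X$ is triangular. For fixed $u_{<j}$, the variable $X_j$ has density
$p_j(\,\cdot\mid X_{<j})$, so $X$ is uniform on $A$. Having a density, $X_j$
almost surely avoids the null set where $G_j'=p_j$ fails. We may therefore
differentiate the displayed identity in $u_j$, which gives
$p_j(X_j\mid X_{<j})\,\partial_jX_j=1$ almost everywhere. Multiply over $j$, and
note that the product of the conditional densities is the joint density
$1/\vol(A)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

Fix a Borel set $S\subset K$ of volume $s\in(0,1/2]$. The target set $F$ and the
stopping time $\theta$ are given by
\[
 \tau=1-s^{1/(2n)},\qquad F=(1-\tau)K,\qquad
 \theta=\frac{\log2}{\log(1/s)}\in(0,1].
\]
From these definitions and the inequality $1-e^{-a}\le a$,
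\begin{equation}\label{eq:parameters}
 \vol(F)=\sqrt s,\qquad s^{\theta}=\frac12,\qquad \theta\tau\le\frac1{2n}.
\end{equation}
Let $X$ and $Y$ be the maps that Lemma~\ref{lem:knothe}(b) provides for $S$ and
$F$. Both are defined on $\Omega$, so they form a coupling.

\subsection{Bounded compression}

\begin{lemma}\label{lem:compression}
Let $D$ be a diagonal matrix with entries in $[t,t+h]\subset[0,1]$, where
$0\le h<1$. Then, for every Borel set $E\subset\R^n$,
\[
 \Prob\bigl(X+D(Y-X)\in E\bigr)\le(1-h)^{-n}\,s^{t/2}\,\frac{\vol(E)}{s}.
\]
\end{lemma}

\begin{proof}
The map $Z=(I-D)X+DY$ is triangular. Put $\sigma=t/(1-h)\in[t,1]$. By the
weighted AM--GM inequality, almost everywhere,
\[
 \partial_jZ_j\ge(1-t-h)\,\partial_jX_j+t\,\partial_jY_j
 \ge(1-h)(\partial_jX_j)^{1-\sigma}(\partial_jY_j)^{\sigma}.
\]
Since $J_X=s$ and $J_Y=\sqrt s$, multiplying over $j$ gives
$J_Z\ge(1-h)^ns^{1-\sigma/2}\ge(1-h)^ns^{1-t/2}$. Now apply
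Lemma~\ref{lem:knothe}(a) with $g=\mathbf 1_E$.
\end{proof}

\subsection{Locating an exit by bisection}

Cap the depth by setting $w=\min\{\eta,\theta\tau\}$, which is again
$1$-Lipschitz. For integers $k\ge0$ define step lengths and layers by
\[
 h_k=2^{-k}\theta,\qquad L_k=\{z\in\R^n:2Rh_k\le w(z)<10Rh_k\}\subset K.
\]
No point lies in more than three layers. If $L_k$ is nonempty, then
$h_k\le\theta\tau/(2R)\le1/(4n)$.

For $0\le i<2^k$, the sweep along the ray from $x$ to $y$ over the time interval
$[ih_k,(i+1)h_k]$ consists of the points
\[
 z_{k,i,j}(x,y)=x+h_k(iI+P_j)(y-x),\qquad j=0,1,\dots,n.
\]
The points with indices $j-1$ and $j$ agree outside the $j$th coordinate.

\begin{lemma}\label{lem:bisection}
Let $x\in S\cap\inter K$ and $y\in F$, and suppose that
$x+\theta(y-x)\notin S$. Then there are integers $k\ge0$ and
$0\le i<\min\{2^k,8R/\tau\}$ such that the sweep $(z_{k,i,j}(x,y))_{j=0}^n$ lies
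in $L_k$, starts in $S$, and ends outside $S$.
\end{lemma}

\begin{proof}
Write $x_t=x+t(y-x)$, and call an interval $[a,b]$ \emph{crossing} if $x_a\in S$
and $x_b\notin S$. The interval $[0,\theta]$ is crossing, and one of the two
halves of any crossing interval is crossing. So there are nested crossing
intervals $[i_kh_k,(i_k+1)h_k]$, $k\ge0$. Let $t\in[0,\theta]$ be their common
point.

Concavity gives $\eta(x_t)\ge(1-t)\eta(x)+t\tau$. Hence $w(x_t)\ge t\tau$ and
$0<w(x_t)\le\theta\tau<8Rh_0$. We can thus choose $k\ge0$ with
\[
 4Rh_k\le w(x_t)<8Rh_k.
\]
Take $i=i_k$. Then $ih_k\tau\le t\tau\le w(x_t)<8Rh_k$, so $i<8R/\tau$. The
sweep starts in $S$ and ends outside $S$ because its interval is crossing.
Finally, $z_{k,i,j}-x_t=\Lambda(y-x)$, where $\Lambda$ is diagonal with entries
in $[-h_k,h_k]$. By~\eqref{eq:diagonal}, $|w(z_{k,i,j})-w(x_t)|\le2Rh_k$, so
$z_{k,i,j}\in L_k$.
\end{proof}

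\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\supset\partial_0^KS$ be a Borel set of the same volume.
Lemma~\ref{lem:compression}, with $D=\theta I$, $t=\theta$, $h=0$ and $E=S$,
shows that
\[
 \Prob\bigl(X+\theta(Y-X)\notin S\bigr)\ge1-s^{\theta/2}=1-2^{-1/2}>0.29.
\]
Almost surely $X\in S\cap\inter K$ and $Y\in F$, so on this event
Lemma~\ref{lem:bisection} supplies a sweep. Its first point outside $S$ lies in
$L_k\subset K$ and is one coordinate move away from $S$. Thus
$z_{k,i,j}(X,Y)\in B\cap L_k$ for some $k\ge0$, some $i<\min\{2^k,8R/\tau\}$,
and some $1\le j\le n$.

For each $k$ there are at most $9R/\tau$ choices of $i$ and $n$ choices of $j$.
For each such triple, Lemma~\ref{lem:compression} gives
\begin{equation}\label{eq:one-point}
 \Prob\bigl(z_{k,i,j}(X,Y)\in B\cap L_k\bigr)
 \le\frac43\cdot\frac{\vol(B\cap L_k)}s,
\end{equation}
since either $L_k$ is empty or $(1-h_k)^n\ge1-nh_k\ge3/4$. By the union bound,
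\begin{equation}\label{eq:union}
 0.29\le\frac{9R}{\tau}\cdot n\cdot\frac4{3s}\sum_{k\ge0}\vol(B\cap L_k)
 \le\frac{36\,nR}{\tau}\cdot\frac{\vol(B)}{s}.
\end{equation}
Therefore $\vol(\partial_0^KS)/s\ge\tau/(125\,nR)$. We have
$1-e^{-a}\ge\frac58\min\{1,a\}$ for $a\ge0$, and
$\log(1/s)\ge\frac25\log(e/s)$ for $s\le1/2$. Hence
\[
 \tau\ge\frac18\min\left\{1,\frac{\log(e/s)}n\right\},
\]
which proves~\eqref{eq:main}.

The minimum is at least $1/n$, and this gives the bound on $\xi_0(K)$. Finally,
let $A,A'\subset K$ be axis-disjoint with $0<\vol(A)\le\vol(A')$. Then
$\vol(A)\le1/2$ and $\partial_0^KA\subset K\setminus(A\cup A')$, so
$\xi_0(K)\le\psi_0(K)$.
\end{proof}

\section{Closing remarks}\label{sec:remarks}

The proof also keeps track of the direction in which a sweep leaves $S$. Under
the hypotheses of Theorem~\ref{thm:main}, let $E_1,\dots,E_n$ be Borel sets with
the following property: whenever $z\in S$ and $z'\in K\setminus S$ differ only
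in coordinate $j$, at least one of $z,z'$ belongs to $E_j$. The sweep of
Lemma~\ref{lem:bisection} then has an index $j$ for which $z_{k,i,j-1}$ or
$z_{k,i,j}$ lies in $E_j\cap L_k$. Bounding both events as
in~\eqref{eq:one-point} replaces $n\vol(B)$ by $2\sum_j\vol(E_j)$
in~\eqref{eq:union}. So
\begin{equation}\label{eq:directional}
 \sum_{j=1}^n\vol(E_j)\ge\frac{r}{2000R}
 \min\left\{1,\frac{\log(e/s)}n\right\}\vol(S).
\end{equation}
We note two consequences.

\begin{enumerate}
\item \emph{Large sets.} Suppose instead that $1/2<s<1$. Apply
\eqref{eq:directional} to $K\setminus S$, taking every $E_j$ to be a Borel
superset of $\partial_0^KS$ of the same volume. This gives
\[
 \vol(\partial_0^KS)\ge\frac{r}{2000\,nR}
 \min\left\{1,\frac{\log(e/(1-s))}n\right\}\vol(K\setminus S).
\]

\item \emph{Conductance of CHAR.} Let $0<s\le1/2$ again. On each chord of $K$
parallel to the $j$th axis, let $a$ and $b$ be the lengths of the parts inside
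and outside $S$. Put the first part into $E_j$ if $a\le b$, and the second part
otherwise. These sets have the required property. A chord of positive length
contributes $ab/(n(a+b))\ge\min\{a,b\}/(2n)$ to the flow out of $S$. By Fubini's
theorem, the transition kernel $\mathsf P$ of CHAR therefore satisfies
\[
 \frac1{\vol(S)}\int_S\mathsf P(x,K\setminus S)\,dx
 \ge\frac{\sum_j\vol(E_j)}{2n\vol(S)}
 \ge\frac{r}{4000\,nR}\min\left\{1,\frac{\log(e/s)}n\right\}.
\]
This improves the conductance bound of~\cite[Remark 1.3]{F} by a factor of order
$n$, for every unconditional $Q$. For the Euclidean ball, the spectral gap it
yields through Cheeger's inequality is still weaker than that of~\cite{KV}.
\end{enumerate}

Fernandez~\cite{F} conjectures that~\eqref{eq:main} itself can be improved by a
factor of $n$. The present argument does not settle that question.

\end{document}
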